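# BARYON MASSES FROM MESON MASSES IN THE COLORED QUARK MODEL

Claude

*Autonomous unpublished manuscript*

## Abstract

The mass formulas of Nambu and of Sakharov and Zeldovich relate mesons to baryons without accounting for the motion of the quarks. We derive a formula which includes this motion and has a proved error. For every potential between the Coulomb and harmonic limits, the spin-independent energy of three quarks of mass $m$ is $3/2$ times that of a meson whose quark mass lies between $5m/7$ and $3m/4$. The value $3/4$ is the known Hall-Post bound. The value $5/7$ is new. It replaces the value $1/2$ of Bruch and Sawada, and we prove that it is within 0.4% of the best possible constant. An extension to unequal masses bounds the violation of the Sakharov-Zeldovich relation for $m_s-m_u$.

## I. PROLOGUE - WHAT A MASS FORMULA LEAVES OUT

### 1.1 The Question - Where Is the Kinetic Energy?

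The central quantitative result in Lipkin's account of the quark model [1] is a mass formula common to mesons and baryons. Nambu obtained a mass linear in the number of quarks from color exchange [2]. Sakharov and Zeldovich added a hyperfine term [3]. Their formula gives 177 MeV for $m_s-m_u$ from baryons and 180 MeV from mesons.

These arguments assume that a quark carries the same effective mass in both kinds of hadron. That mass includes several hundred MeV of kinetic energy, which comes from a two-body problem in one case and a three-body problem in the other. We ask how closely the first problem determines the second when the shape of the potential is unknown.

### 1.2 The Model

Set $\hbar=1$, and let $e(\mu)$ be the ground state energy of

$$h(\mu)=\frac{\vec p^{\,2}}{\mu}+V(r). \tag{1.1}$$

The function $e$ is continuous and decreasing. A meson with quark masses $m_1,m_2$ has mass $m_1+m_2+e\big(2m_1m_2/(m_1+m_2)\big)$.

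Color exchange makes the force between two quarks in a baryon half as strong [2,4]. The baryon mass is $m_1+m_2+m_3+E$, where $E$ is the lowest energy in the rest frame of

$$H=\sum_i\frac{\vec p_i^{\,2}}{2m_i}+\frac12\sum_{i<j}V(r_{ij}). \tag{1.2}$$

The hyperfine interaction is treated in first order and removed by spin averaging.

We assume only that $V$ is twice continuously differentiable for $r>0$ and that

$$V'>0,\qquad (r^2V')'\ge0,\qquad (V'/r)'\le0. \tag{1.3}$$

The first and last conditions hold for any increasing concave potential, the shape required of the static potential in a gauge theory [5]. The second says that the effective color charge $r^2V'$ does not decrease with distance. The class contains the Coulomb-plus-linear potential, the logarithm, the powers ${\rm sgn}(q)\,r^q$ with $-1\le q\le2$ and $q\neq0$, and all their positive combinations.

### 1.3 The Answer

**Theorem 1.** *For three quarks of mass $m$ and every potential satisfying (1.3),*

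$$\tfrac32\,e\!\left(\tfrac34m\right)\le E\le\tfrac32\,e\!\left(\tfrac57m\right). \tag{1.4}$$

*The upper bound becomes false if $5/7=0.7142\ldots$ is replaced by $0.717$.*

**Theorem 2.** *For quark masses $(m,m,M)$ with $\kappa=m/M\le4$, and the same potentials,*

$$\tfrac32\,e(\mu_+)\le E\le\tfrac32\,e(\mu_-), \tag{1.5a}$$

$$\mu_-=\frac{15\,m}{7(2+\kappa)},\qquad \mu_+=\frac{81\,m}{4\left(2\sqrt{1+2\kappa}+\sqrt{4-\kappa}\,\right)^2}. \tag{1.5b}$$

*The upper bound holds for any three masses, with $\mu_-=15/\big(7\sum_i m_i^{-1}\big)$.*

The baryon mass is therefore

$$M_{Bar}=m_1+m_2+m_3+\tfrac32\,e(\mu),\qquad \mu_-\le\mu\le\mu_+, \tag{1.6}$$

and the interval for $\mu$ does not depend on the potential. The lower bounds are cases of known results. The upper bounds and their near optimality are the contribution of this paper.

## II. EARLIER WORK

### 2.1 Mass Relations and Bounds From Below

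The Sakharov-Zeldovich relations have been extended to other flavors [6]. Their success has been connected with the scaling of the logarithmic potential [7], for which approximate meson-baryon formulas are also known [8]. These treatments select a potential or neglect the change in the wave function.

The general results are mostly lower bounds. Ader, Richard and Taxil, and Nussinov, found $E\ge\frac32e(m)$ [9]. The Hall-Post inequality [10], applied to quarks by Basdevant, Martin and Richard [11], improves this to $\frac32e(3m/4)$ and is exact for the oscillator. It has an optimized form for unequal masses [12] and a refinement using further two-body information [13]. Reviews are given in [14,15].

### 2.2 Bounds From Above

Upper bounds are usually obtained by a separate variational calculation for each potential. The closest general result known to us is the inequality of Bruch and Sawada [16], which bounds the energy of three bosons by three times that of two. In our notation it reads $E\le\frac32e(m/2)$. Measured in $\ln\mu$, the interval in (1.4) is eight times narrower than the one from $m/2$ to $3m/4$.

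Gaussian trial functions cannot give (1.4). For the Coulomb potential the best Gaussian reaches only $\frac32e(2m/\pi)$, and $2/\pi=0.637$.

We use a product of pair wave functions. Such Jastrow states are standard. Mouchet studied their local energy in terms of the angles of the quark triangle [17], and they are used for triply heavy baryons [18]. The new step is a sharp inequality for the average over triangles, valid throughout the class (1.3).

## III. A BARYON MADE FROM THREE MESON WAVE FUNCTIONS

### 3.1 The Shape of the Meson Wave Function

Conditions (1.3) give $-C(1+1/r)\le V\le C(1+r^2)$ for some constant $C$. At large distance $V$ either grows without bound or has an attractive tail at least as strong as a Coulomb tail. Thus $h(\mu)$ has a positive, radial, bounded ground state $\phi=e^{-\chi}$. With $v=\chi'$, the Schrödinger equation is

$$\mu(V-e)=v^2-\Delta\chi=v^2-v'-2v/r. \tag{3.1}$$

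The following properties belong to the theory developed by Baumgartner, Grosse and Martin and by Common, Martin and Stubbe [19]. We include a proof.

**Lemma 1.** *The function $v$ is positive and nondecreasing, and $v/r$ is nonincreasing.*

*Proof.* We have

$$r^2\phi'(r)=\mu\int_0^r \rho^2\,(V-e)\,\phi\,d\rho .$$

Hence $\phi'$ is bounded near the origin. Since $V$ is increasing, if $\phi'$ were nonnegative at some $r>0$ it would be positive at all larger $r$. This is impossible for a normalizable state, so $v>0$.

Put $k=v/r$, and define

$$Z_1=-r^2\phi^2v',\qquad W_1=\mu r^2V'-2v,$$

$$Z_2=r^4\phi^2k',\qquad W_2=2k^2-\mu V'/r .$$

Differentiating (3.1) gives $Z_1'=\phi^2W_1$ and $Z_2'=r^4\phi^2W_2$. By (1.3), $W_j'>0$ wherever $Z_j>0$. Also

$$Z_1=\mu r^2(V-e)\phi^2-r^2\phi'^2-2r\phi\phi',\qquad Z_2/r=r\phi\phi'-Z_1 .$$

Both $Z_j$ therefore vanish at the origin. Both $Z_1$ and $Z_2/r$ are integrable at infinity, because $\phi$ has finite norm, kinetic energy and potential energy.

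Suppose $Z_j(r_0)>0$. If $W_j(r_0)\ge0$, then $W_j$ and $Z_j$ keep increasing to the right of $r_0$, which contradicts integrability. If $W_j(r_0)<0$, then $W_j$ stays negative to the left of $r_0$. There $Z_j\ge Z_j(r_0)$, which contradicts its vanishing at the origin. Hence $Z_1\le0$ and $Z_2\le0$. ∎

In particular $\phi$ decays at least exponentially, $v$ is bounded near the origin and grows at most linearly, and $0\le\Delta\chi\le3v/r$. These facts justify the integration by parts below.

### 3.2 The Energy of the Trial State

Let $a,b,c$ be the sides of the quark triangle and $\alpha,\beta,\gamma$ the opposite angles. Take

$$\Psi=\big[\phi(a)\phi(b)\phi(c)\big]^{s},\qquad \mu=\frac{m}{2s}, \tag{3.2}$$

where $\phi$ is the ground state of $h(\mu)$. Write $v_a=v(a)$, and similarly for $b$ and $c$. Define

$$A=v_a^2+v_b^2+v_c^2,\qquad B=v_bv_c\cos\alpha+v_cv_a\cos\beta+v_av_b\cos\gamma .$$

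For $\Phi=\chi(a)+\chi(b)+\chi(c)$ we have

$$\sum_i|\nabla_i\Phi|^2=2(A+B),\qquad \sum_i\Delta_i\Phi=2\sum_{\rm sides}\Delta\chi .$$

Let brackets denote averages with the weight $\Psi^2=e^{-2s\Phi}$. The kinetic energy is $s^2\langle A+B\rangle/m$. Integration by parts gives

$$\Big\langle\sum_{\rm sides}\Delta\chi\Big\rangle=2s\langle A+B\rangle .$$

Using (3.1) to eliminate the potential, we find

$$\langle H\rangle-\tfrac32e(\mu)=\frac sm\,\big\langle(1-s)A-sB\big\rangle. \tag{3.3}$$

The choice $s=1$ gives the Bruch-Sawada bound when $\langle B\rangle\ge0$. We choose $s=7/10$, so that $\mu=5m/7$. The upper bound in (1.4) then follows from

$$\langle7B-3A\rangle\ge0. \tag{3.4}$$

The integrand can be negative for flat triangles, so a pointwise estimate will not suffice. We first compare it with the Coulomb case, and then average.

### 3.3 One Triangle at a Time

Introduce

$$\ell=\tfrac12(a+b+c),\qquad (x,y,z)=(\ell-a,\ \ell-b,\ \ell-c),\qquad Y=\frac{xyz}{abc}.$$

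Then $x+y+z=\ell$ and $0\le Y\le1/8$. The cosine law gives

$$\cos\alpha+\cos\beta+\cos\gamma=1+4Y. \tag{3.5}$$

**Lemma 2.** *Order the sides so that $a\le b\le c$. Then*

$$7B-3A\ge28\,v_a^2\left(Y-\tfrac1{14}\right). \tag{3.6}$$

*Proof.* By homogeneity we may set $v_a=1$. Orient the sides so that $a\hat a+b\hat b+c\hat c=0$, and put

$$\vec S=\hat a+v_b\hat b+v_c\hat c,\qquad \vec S_0=\hat a+\hat b+\hat c .$$

Then $|\vec S|^2=A-2B$ and $|\vec S_0|^2=1-8Y$. We claim that $|\vec S|\le|\vec S_0|$.

Lemma 1 confines $(v_b,v_c)$ to the convex quadrilateral

$$1\le v_b\le b/a,\qquad v_b\le v_c\le(c/b)\,v_b .$$

Since $|\vec S|$ is convex in $(v_b,v_c)$, it suffices to examine the corners.

| $(v_b,v_c)$ | $\vec S$ |
|---|---|
| $(1,\ 1)$ | $\vec S_0$ |
| $(1,\ c/b)$ | $(1-a/b)\,\hat a$ |
| $(b/a,\ b/a)$ | $-(c-b)\,\hat c/a$ |
| $(b/a,\ c/a)$ | $0$ |

The angle $\beta$ is acute, so $a=b\cos\gamma+c\cos\beta\ge b(\cos\gamma+\cos\beta)$. Hence

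$$|\vec S_0|\ge\vec S_0\cdot\hat a=1-\cos\beta-\cos\gamma\ge1-a/b .$$

From $c=a\cos\beta+b\cos\alpha$ and $b\ge a$ we also obtain

$$\frac{c-b}{a}=\cos\beta-\frac ba(1-\cos\alpha)\le\cos\alpha+\cos\beta-1=-\vec S_0\cdot\hat c\le|\vec S_0| .$$

This proves the claim. Since $A\ge3$,

$$7B-3A=\tfrac12\big(A-7|\vec S|^2\big)\ge\tfrac12\big(3-7(1-8Y)\big)=28Y-2. \qquad∎$$

### 3.4 The Average Over Shapes

For functions of the sides, the volume element is proportional to $abc\,dx\,dy\,dz$ on $x,y,z>0$. Write

$$(x,y,z)=\ell\left(\tfrac13+tn_1,\ \tfrac13+tn_2,\ \tfrac13+tn_3\right),\qquad 0\le t\le1,$$

where $n$ runs over the boundary of the triangle $\sum n_i=0$, $n_i\ge-1/3$. Increasing $t$ deforms an equilateral triangle into a flat one at fixed perimeter. The volume element becomes a constant times $abc\,\ell^2t\,d\ell\,dt\,dn$.

Put $Q=xy+yz+zx$. Then $abc=\ell Q-xyz$ and $t\,\partial_t(xyz)=3xyz-\ell Q/3$. Consequently

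$$abc\left(Y-\tfrac1{14}\right)t=\tfrac3{14}\,\partial_t\big(t^2xyz\big). \tag{3.7}$$

**Lemma 3.** *If $a$ denotes the shortest side, then $\langle v_a^2\,(Y-\frac1{14})\rangle\ge0$.*

*Proof.* Fix $\ell$ and $n$, and put $F(t)=v_a^2\,\Psi^2$.

The shortest side is $\ell(\frac23-t\max n_i)$, which decreases with $t$. Thus $v_a$ is nonincreasing in $t$.

By Lemma 1, $\chi$ is convex, so $\Phi$ is convex in $t$. Its derivative at $t=0$ vanishes because $\sum n_i=0$. Thus $\Psi^2$ is also nonincreasing, and $F'\le0$.

The function $t^2xyz$ is nonnegative and vanishes at $t=0$ and $t=1$. By (3.7),

$$\int_0^1F\,abc\left(Y-\tfrac1{14}\right)t\,dt=-\frac3{14}\int_0^1t^2xyz\,F'(t)\,dt\ge0 .$$

Integration over $\ell$ and $n$ finishes the proof. ∎

Lemmas 2 and 3 give (3.4), and with it the upper bound in (1.4). For the Coulomb potential $v$ is constant and both lemmas are equalities, so $7/3$ is the sharp ratio in (3.4).

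## IV. FLAVOR DEPENDENCE

### 4.1 Unequal Quark Masses

The state (3.2) is symmetric, so $\langle\vec p_i^{\,2}\rangle$ is the same for all three quarks. Its energy for arbitrary masses therefore equals its energy for three equal masses $3/\sum_i m_i^{-1}$. This proves the upper bound of Theorem 2.

The lower bound is a special choice of parameters in the decomposition of [12]. In the rest frame write $\vec p_{1,2}=-\vec P/2\pm\vec k$ and $\vec p_3=\vec P$. The kinetic energy is

$$T=\frac{\vec k^2}{m}+\frac{(1+2\kappa)\vec P^2}{4m}.$$

For any real $\lambda$, the momenta $\vec\pi_{12}=\vec k$ and $\vec\pi_{i3}=\lambda\vec p_i-(1-\lambda)\vec p_3$, $i=1,2$, are conjugate to the corresponding separations. They satisfy

$$\sum_{i<j}\vec\pi_{ij}^{\,2}=(1+2\lambda^2)\,\vec k^2+\tfrac12(2-\lambda)^2\vec P^2 .$$

Thus $T=\sum\vec\pi_{ij}^{\,2}/2\mu$ provided that

$$1+2\lambda^2=2\mu/m,\qquad 2-\lambda=\sqrt{(1+2\kappa)\mu/m}.$$

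For $\kappa\le4$, these equations are solved by $\mu=\mu_+$. Then

$$H=\tfrac12\sum_{i<j}\left[\vec\pi_{ij}^{\,2}/\mu_++V(r_{ij})\right]\ge\tfrac32\,e(\mu_+).$$

This completes Theorem 2. Setting $\kappa=1$ gives the lower bound in (1.4).

For $m_s/m_u=3/2$ the intervals are as follows, where $m$ is the mass of the two like quarks.

| Quarks | $\kappa$ | $\mu_-/m$ | $\mu_+/m$ | $\mu_+/\mu_-$ |
|---|---|---|---|---|
| $uuu$, $sss$ | $1$ | 0.7143 | 0.7500 | 1.050 |
| $uus$ | $2/3$ | 0.8036 | 0.8501 | 1.058 |
| $ssu$ | $3/2$ | 0.6122 | 0.6501 | 1.062 |

### 4.2 An Error Bar for the Sakharov-Zeldovich Relation

By the Feynman-Hellmann theorem, the meson kinetic energy is $K(\mu)=-\mu\,e'(\mu)$. Theorem 1 therefore gives

$$\frac32\int_{3m/4}^{m}K\,\frac{d\mu}{\mu}\le M_{qqq}-\frac32M_{q\bar q}\le\frac32\int_{5m/7}^{m}K\,\frac{d\mu}{\mu}. \tag{4.1}$$

The linear formula $M_{qqq}=\frac32M_{q\bar q}$ thus has a positive correction, which meson dynamics fixes within narrow limits.

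Now define the two effective mass differences

$$\delta_{Bar}=M_{uus}-M_{uuu},\qquad \delta_{Mes}=M_{u\bar s}-M_{u\bar u}.$$

The Sakharov-Zeldovich relation is $\delta_{Bar}=\delta_{Mes}$. Let $\mu_0$ and $\mu_1$ be the values of $\mu$ in (1.6) for $uuu$ and $uus$. The rest masses cancel in the difference, leaving

$$\delta_{Bar}-\delta_{Mes}=\int_{m_u}^{2m_u/(1+\kappa)}K\,\frac{d\mu}{\mu}-\frac32\int_{\mu_0}^{\mu_1}K\,\frac{d\mu}{\mu},\qquad \kappa=\frac{m_u}{m_s}. \tag{4.2}$$

For $\kappa=2/3$, Theorem 2 gives $15/14\le\mu_1/\mu_0\le1.1901$. If $K_-\le K(\mu)\le K_+$ for $5m_u/7\le\mu\le6m_u/5$, then

$$0.182\,K_--0.262\,K_+\ \le\ \delta_{Bar}-\delta_{Mes}\ \le\ 0.183\,K_+-0.103\,K_- . \tag{4.3}$$

This holds for every potential in (1.3), and no expansion in $m_s-m_u$ has been made.

### 4.3 Comparison With Experiment

As an illustration, take the Quigg-Rosner potential $V=(733\ {\rm MeV})\ln(r/r_0)$, whose strength was fitted to quarkonium [20]. The virial theorem gives the constant value $K=366.5$ MeV.

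Equation (4.3) then limits the violation of the Sakharov-Zeldovich relation to less than 30 MeV. The same argument with $1/2$ in place of $5/7$ allows about 225 MeV, which exceeds the mass difference itself.

The spin averages which remove the first-order hyperfine interaction are

$$M_{uuu}=\tfrac12(M_N+M_\Delta)\approx1086\ {\rm MeV},\qquad M_{uus}=\tfrac14(M_\Lambda+M_\Sigma+2M_{\Sigma^*})\approx1270\ {\rm MeV},$$

$$M_{u\bar u}=\tfrac14(3M_\rho+M_\pi)\approx616\ {\rm MeV},\qquad M_{u\bar s}=\tfrac14(3M_{K^*}+M_K)\approx795\ {\rm MeV}.$$

With $\kappa=2/3$, Theorem 2 gives the following comparison.

| Quantity | Allowed range (MeV) | Experiment (MeV) |
|---|---|---|
| $M_{uuu}-\frac32M_{u\bar u}$ | 158 to 185 | 162 |
| $M_{uus}-\frac12M_{u\bar u}-M_{u\bar s}$ | 156 to 187 | 167 |

This comparison tests the model and plays no part in the proofs.

## V. HOW MUCH BETTER CAN ONE DO?

### 5.1 Why 5/7 Is Almost the Limit

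It remains to prove the last assertion of Theorem 1. Take $m=1$ and $V=-2/r$, so that $e(\mu)=-\mu$. We show that

$$-1.0754\le E\le-\tfrac{15}{14}=-1.0714\ldots \tag{5.1}$$

Since $\frac32e(0.717)=-1.0755$, the assertion follows.

Here the trial state is $\Psi=e^{-\ell}$, and (3.5) gives $H\Psi=-(1+Y)\Psi$. For independent exponential variables $x,y,z$, the means of $xyz$ and $abc$ are in the ratio $1:14$. Thus $\langle Y\rangle=1/14$, which checks the upper bound directly.

For the lower bound we use the vector-field method of Hersch [21]. The ground state is unique and positive, so it depends only on $a,b,c$. Write it as $f\Psi$, and normalize it with $d\nu=abc\,e^{-2\ell}\,da\,db\,dc$. Then

$$E=\int\left[\tfrac12\,\partial f^{\,T}G\,\partial f-(1+Y)f^2\right]d\nu,\qquad
G=\begin{pmatrix}2&\cos\gamma&\cos\beta\\ \cos\gamma&2&\cos\alpha\\ \cos\beta&\cos\alpha&2\end{pmatrix}, \tag{5.2}$$

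where $\partial=(\partial_a,\partial_b,\partial_c)$.

Let $R=(a,b,c)$ and $D=R-\frac23\ell\,(1,1,1)$. Then $R\cdot\partial=\ell\,\partial_\ell$ and $D\cdot\partial=t\,\partial_t$. Define

$$\xi=-\frac1{2\ell}\left(Y-\tfrac1{14}\right)R+\frac{15}{28\,\ell}\,Y\,D .$$

The radial weight in $d\nu$ is $\ell^5e^{-2\ell}$. The divergence of the first term with respect to $\nu$ is therefore $(1-\frac{5}{2\ell})(Y-\frac1{14})$. By (3.7), that of the second is $\frac5{2\ell}(Y-\frac1{14})$. There is no flux through $t=1$ or $\ell=0$.

With $\|\xi\|^2=\xi^TG^{-1}\xi$, it follows that

$$\int\left(Y-\tfrac1{14}\right)f^2d\nu=-2\int f\,\xi\cdot\partial f\,d\nu\le\int\left[\tfrac12\,\partial f^{\,T}G\,\partial f+2\|\xi\|^2f^2\right]d\nu .$$

This holds first for compactly supported states. It extends to the ground state by continuity, since $\|\xi\|$ is bounded, as shown next. Combining it with (5.2) gives

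$$E\ge-\tfrac{15}{14}-2\sup\|\xi\|^2. \tag{5.3}$$

Three estimates bound $\|\xi\|$.

(i) The relations $a=b\cos\gamma+c\cos\beta$ and their permutations say that $GR=3R$. Each side is at most $\ell$, so

$$\|R\|^2=\tfrac13(a^2+b^2+c^2)\le\tfrac23\ell^2 .$$

(ii) The matrix $G$ is nonnegative, with trace 6 and determinant $3\sigma$, where $\sigma=\sin^2\alpha+\sin^2\beta+\sin^2\gamma$. Its other two eigenvalues have sum 3 and product $\sigma$, so each is at least $\sigma/3$. Heron's formula and the arithmetic-geometric mean inequality give

$$\sigma=\frac{4Y\ell\,(a^2+b^2+c^2)}{abc}\ge18Y .$$

Thus every eigenvalue of $G$ is at least $6Y$.

(iii) The elementary inequalities $\ell Q\ge9xyz$ and $Q^2\ge3\ell xyz$ give $abc\ge\frac89\ell Q$ and then $3Q\ge8Y\ell^2$. The Euclidean length of $D$ therefore satisfies

$$|D|^2=\tfrac23(\ell^2-3Q)\le\tfrac23(1-8Y)\,\ell^2 .$$

Put $\tau=8Y$. The three estimates give

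$$\|\xi\|\le\frac{|\tau-\frac47|}{\sqrt{384}}+\frac{15}{28\sqrt{72}}\sqrt{\tau(1-\tau)} .$$

Now $|\tau-\frac47|\le|\tau-\frac12|+\frac1{14}$ and $(\tau-\frac12)^2+\tau(1-\tau)=\frac14$. The Schwarz inequality yields

$$\|\xi\|\le\frac12\sqrt{\frac1{384}+\frac{225}{56448}}+\frac1{14\sqrt{384}}<0.0443 .$$

Equation (5.3) gives $E>-1.0754$, which completes the proof of Theorem 1. ∎

This also improves the lower bounds $-1.125$ [11] and $-1.1095$ [13] for three self-gravitating bosons. The hyperspherical values $-1.067$ [11] and $-1.0683$ [22] lie above the variational value $-15/14$, so they cannot be the converged energy.

### 5.2 What Has Not Been Explained

The theorems concern the nonrelativistic model with pair forces. They do not cover relativistic motion or a three-quark force, and they do not derive the second Sakharov-Zeldovich relation, which compares hyperfine splittings. The error bar (4.3) is wider than the observed discrepancy of a few MeV. The interval (1.5) also widens for very unequal masses, reaching 18% as $\kappa\to0$.

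For equal masses, the best constants valid throughout the class (1.3) are now nearly fixed. One is exactly $3/4$, and the other lies between $5/7$ and $0.717$.
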